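# A short proof that ancient spin ALE Ricci flows are Ricci-flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez and Ozuch showed that an ancient spin ALE Ricci flow of order $\beta>\max\{\frac n3,\frac{n-2}2\}$ has a parallel spinor. We give a short proof, valid for all $\beta>\frac{n-2}2$. One pointwise identity for powers of a conjugate heat solution replaces the theory of tangent flows. One Euclidean divergence identity replaces the radial gauge and the second and third variations of the entropy. We also reprove their theorems on the large-scale entropy and on expanding solitons.

## 1. Introduction

### Definitions

Manifolds are complete and connected, of dimension $n\ge3$, and $R$ denotes scalar curvature. As in [LO, §2.1 and §4.2], Ricci flows have bounded curvature on compact time intervals.

We call $(M,g)$ *ALE of order $\beta>0$* if, outside a compact set, $M$ is identified with the exterior of a ball in $\mathbb R^n/\Gamma$ and
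$$g=\delta+h,\qquad \partial^jh=O(|x|^{-\beta-j})\quad(0\le j\le3).$$
Here $\Gamma\subset SO(n)$ is finite and acts freely on the sphere. Fix a smooth function $r\ge1$ on $M$ that equals $|x|$ far out.

We call $(M,g)$ *spin ALE* if, in addition, it has a spin structure given on the end by a lift $\Gamma\to \mathrm{Spin}(n)$ that fixes a nonzero spinor. This is the compatibility condition for Witten's argument [Na, Da], assumed in [LO]. For $n=4$ and $\Gamma\subset SU(2)$, the lift is the inclusion into one factor of $\mathrm{Spin}(4)=SU(2)\times SU(2)$.

Perelman's entropy $\mu(g,\tau)$ is the infimum of
$$\mathcal W(\varphi)=\int_M\Big[\tau(4|\nabla\varphi|^2+R\varphi^2)-\varphi^2\log\varphi^2-\big(n+\tfrac n2\log4\pi\tau\big)\varphi^2\Big]dV$$
over compactly supported Lipschitz functions with $\int\varphi^2dV=1$.

### The main theorem

**Theorem 1.** *Let $(M,g_t)_{t\le0}$ be an ancient Ricci flow such that, for each $t$, $|\mathrm{Ric}|\to0$ at spatial infinity. Suppose $g_0$ is spin ALE of order $\beta>\frac{n-2}2$. Then $g_0$ has a nonzero parallel spinor, and the flow is static and Ricci-flat. If $n=4$, it is hyperkähler.*

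The best previous result I know is that of Lopez and Ozuch [LO, Theorem 1.3]. It assumes that every time slice is spin ALE of order $\beta>\max\{\frac n3,\frac{n-2}2\}$. Theorem 1 contains it, and removes the condition $\beta>n/3$, as asked in [LO, §5.2.1].

We keep their strategy of comparing a lower and an upper bound for $\mu$. The proofs of both bounds are new.

* **Lower bound (§2).** In [LO], the bound $\mu\ge-\log|\Gamma|$ comes from Bamler's convergence theory [Bam] and work of Chan, Ma and Zhang, including [CMZ]. That argument takes as a hypothesis that the tangent flow at $-\infty$ is $\mathbb R^n/\Gamma$ [LO, Proposition 4.2]. We derive the bound from identity (4) below. No limit of flows is taken, and no tangent flow has to be identified.
* **Upper bound (§3).** In [LO], a test function is glued from three regions in a radial gauge, and the entropy is expanded to third order. We multiply by a Gaussian in the given coordinates. The linear terms form a divergence, and the remaining terms need only a crude bound.

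The spinorial step (§4) follows the idea of Haslhofer [Ha] and Deruelle and Ozuch [DO] of using the length of a spinor as a test function. Section 5 treats expanders and is not needed for Theorem 1.

No result of [LO] is used. Besides standard linear theory and Shi's estimates, we quote three classical facts, each stated where it is needed: Rothaus's minimizer on a bounded domain, Perelman's pointwise entropy identity, and the Lichnerowicz–Witten formula.

## 2. The lower bound

**Theorem 2.** *Let $(M,g_t)_{t\le0}$ be an ancient Ricci flow such that, for each $t$, $|\mathrm{Ric}|\to0$ at spatial infinity. If $g_0$ is ALE of any positive order, then*
$$\mu(g_0,\tau_0)\ge-\log|\Gamma|\qquad\text{for all }\tau_0>0.$$

This is a parabolic counterpart of the sharp logarithmic Sobolev inequality under $\mathrm{Ric}\ge0$ [BKT]. For a related non-sharp comparison of volume ratio and entropy on shrinking solitons, see [DWZ, Theorem 1.3].

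*Proof.* The maximum principle gives $R(\cdot,t)\ge-\frac n{2(t-s)}$ for all $s<t$, so $R\ge0$. On compact time intervals, all derivatives of curvature are bounded by Shi's estimates. Hence so are $|\nabla r|$ and $|\nabla^2r|$. Constants $C$ below may depend on the time interval.

Let $\Omega\subset M$ be a bounded connected smooth domain. Let $m$ be the infimum of $\mathcal W$, for $(g_0,\tau_0)$, over normalized functions in $W_0^{1,2}(\Omega)$. It suffices to prove $e^m\ge1/|\Gamma|$.

By Rothaus [Ro] (see also [Wa, §2]), $m$ is attained by some $\varphi\in C^2(\overline\Omega)$. This function vanishes on $\partial\Omega$, is smooth and positive in $\Omega$, and satisfies
$$\tau_0(-4\Delta\varphi+R\varphi)-\varphi\log\varphi^2-\big(n+\tfrac n2\log4\pi\tau_0\big)\varphi=m\varphi.\tag{1}$$

Extend $\varphi$ by zero and put $\tau=\tau_0-t$, so that $\partial_\tau dV=R\,dV$. Let $U=(4\pi\tau)^{-n/2}e^{-f}$ be the bounded solution of
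$$\partial_\tau U=\Delta U-RU,\qquad U(\cdot,\tau_0)=e^m\varphi^2 .$$
It is positive for $\tau>\tau_0$. Comparison with $Ce^{C\tau-r}$ gives $U\le Ce^{-r}$, and therefore $\int U\,dV=e^m$ at all times. In terms of $f$, the equation reads
$$\partial_\tau f=\Delta f-|\nabla f|^2+R-\frac n{2\tau}.\tag{2}$$

**Step 1: the Harnack inequality.** For $\tau>\tau_0$,
$$w:=\tau(2\Delta f-|\nabla f|^2+R)+f-n\le0.\tag{3}$$
This is Wang's version [Wa, §4] of Perelman's inequality. We include a proof. Perelman's identity [Pe, Proposition 9.1] says that
$$v:=wU=\tau\Big(-2\Delta U+\frac{|\nabla U|^2}U+RU\Big)-U\log U-\big(n+\tfrac n2\log4\pi\tau\big)U$$
satisfies
$$(\partial_\tau-\Delta+R)v=-2\tau\Big|\mathrm{Ric}+\nabla^2f-\frac g{2\tau}\Big|^2U\le0 .$$

The initial value of $U$ is $C^{1,1}$ with compact support, so $|\nabla^2U|\le C$. Indeed, $Q=U^2+|\nabla U|^2+|\nabla^2U|^2$ satisfies $(\partial_\tau-\Delta)Q\le CQ$, and one applies the maximum principle after mollifying the data. Also, Taylor's formula along geodesics gives
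$$|\nabla q|^2\le2q\sup|\nabla^2q|\qquad\text{for every smooth }q\ge0\text{ on }M .$$
Taking $q=U$ shows that $v$ is bounded.

As $\tau\downarrow\tau_0$, we have $v\to0$ in $\Omega$ by (1). Outside $\overline\Omega$, $U\to0$ locally smoothly. Taking $q=\chi U$, for a cutoff $\chi$ supported there, shows that $v\to0$ there too. Thus $I(\tau)=\int v_+e^{-r}dV$ tends to $0$ as $\tau\downarrow\tau_0$. Since $v_+$ is a weak subsolution and $|\Delta e^{-r}|\le Ce^{-r}$, we also have $I'\le CI$. Hence $I\equiv0$, which proves (3).

**Step 2: monotonicity along a parabola.** For $0<p\le1$ and $\tau>\tau_0$, put
$$G=\Big(\frac p{4\pi\tau}\Big)^{n/2}e^{-pf},\qquad Z(\tau,p)=\int_MG\,dV .$$
Then $Z(\tau,1)=e^m$, while for small $p$ the integral detects the volume at infinity. We connect these two regimes along the parabola
$$\tau=Tp(1-p),$$
where $T$ is a constant. On this curve $p/\tau=1/(T(1-p))$ and $d\tau/dp=T(1-2p)$. So (2) gives
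$$\frac d{dp}(G\,dV)=\Big\{n-f+T(1-2p)\big[(1-p)R-p\Delta f+p|\nabla f|^2\big]\Big\}G\,dV .$$
Since $\Delta G=(p^2|\nabla f|^2-p\Delta f)G$, we obtain
$$\boxed{\ \frac d{dp}(G\,dV)+T\,\Delta G\,dV=\big[\,T(1-p)^2R-w\,\big]\,G\,dV\ \ge\ 0.\ }\tag{4}$$

Fix $\tau_1>\tau_0$ and $0<\varepsilon<\frac12$, and take $T=\tau_1/(\varepsilon(1-\varepsilon))$. As $p$ runs from $\varepsilon$ to $1-\varepsilon$, the value of $\tau$ rises from $\tau_1$ to $T/4$ and returns to $\tau_1$. The flow exists on this range for every $\varepsilon$ because it is ancient.

Integrate (4) over $M\times[\varepsilon,1-\varepsilon]$ against a cutoff $\chi(r/\rho)$, and move the Laplacian onto the cutoff. Since $G\le Ce^{-\varepsilon r}$, that term vanishes as $\rho\to\infty$. Hence
$$Z(\tau_1,\varepsilon)\le Z(\tau_1,1-\varepsilon).\tag{5}$$

**Step 3: let $\varepsilon\to0$.** The right side of (5) tends to $e^m$ by dominated convergence. For the left side, we bound $f$ from above.

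By (2), inequality (3) is equivalent to $2\partial_\tau f+|\nabla f|^2-R+f/\tau\le0$. So along any curve $c(\tau)$,
$$\frac d{d\tau}\big(2\sqrt\tau\,f(c(\tau),\tau)\big)\le\sqrt\tau\,(R+|c'|^2).$$
Let $c:[\tau_0,\tau_1]\to M$ be a minimizing $g_0$-geodesic from a fixed point of $\Omega$ to $y$, with arclength affine in $\sqrt\tau$. Its length is $(1+o(1))r(y)$ as $y\to\infty$.

By dominated convergence, $\int_{\tau_0}^{\tau_1}|\mathrm{Ric}|(x,\tau)\,d\tau\to0$ as $x\to\infty$. The metrics in this time interval are therefore uniformly $(1+o(1))g_0$ at infinity. Integrating along $c$ gives
$$2\sqrt{\tau_1}\,f(y,\tau_1)\le C+(1+o(1))\frac{r(y)^2}{2(\sqrt{\tau_1}-\sqrt{\tau_0})}.$$
That is, $f(\cdot,\tau_1)\le(1+o(1))\,r^2/(4\kappa\tau_1)$ with $\kappa=1-\sqrt{\tau_0/\tau_1}$. Comparing with the Gaussian integral on $\mathbb R^n/\Gamma$, we find
$$e^m\ge\liminf_{\varepsilon\to0}Z(\tau_1,\varepsilon)\ge\frac{\kappa^{n/2}}{|\Gamma|}.$$
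Now let $\tau_1\to\infty$, so that $\kappa\to1$. ∎

## 3. The upper bound

Let $(M,g)$ be ALE of order $\beta>\frac{n-2}2$. Decreasing $\beta$, assume
$$\tfrac{n-2}2<\beta<\min\{\tfrac n2,\,n-2\}.\tag{6}$$

Multiply $h$ by a fixed cutoff that equals $1$ near infinity and is supported in the part of the end where $r=|x|$. We may then regard $h$ as a tensor on either $M$ or $\mathbb R^n/\Gamma$. Put
$$H=h_{ii},\qquad S=\partial_i(\partial_jh_{ij}-\partial_iH),$$
so that $R=S+O(r^{-2\beta-2})$.

Call a Lipschitz function $u$ *admissible* if $|u-1|+r|\nabla u|=O(r^{-\beta})$. For such $u$, the signed measure
$$e_u=(4|\nabla u|^2+Ru^2)\,dV-S\,dx$$
has density $O(r^{-2\beta-2})$, so it is finite. By the divergence theorem, its total mass is
$$E(u)=\lim_{\rho\to\infty}\Big[\int_{r\le\rho}(4|\nabla u|^2+Ru^2)\,dV-\int_{r=\rho}(\partial_jh_{ij}-\partial_iH)\frac{x_i}r\,dA\Big].\tag{7}$$
When $R\ge0$, the functional $\lambda_{\rm ALE}(g)$ of [DO, LO] is by definition $E(u_\infty)$, where $u_\infty$ is the admissible solution of $4\Delta u=Ru$.

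**Theorem 3.** *For every admissible $u$, as $\tau\to\infty$,*
$$\mu(g,\tau)\le-\log|\Gamma|+\frac{|\Gamma|\,\tau}{(4\pi\tau)^{n/2}}\,E(u)+O(\tau^{-\beta}).$$

Note that $-\beta<1-\frac n2$. Taking $u=u_\infty$ gives the estimate of [LO, Theorem 1.7], without the condition $\beta>n/3$.

*Proof.* Set
$$\gamma=|\Gamma|(4\pi\tau)^{-n/2}e^{-r^2/4\tau},\qquad\varphi=u\sqrt\gamma,\qquad a=\int\varphi^2dV.$$
Since $\varphi$ and $\nabla\varphi$ have Gaussian decay, a cutoff argument allows $\varphi/\sqrt a$ as a test function. Thus
$$a\mu(g,\tau)\le\mathcal W(\varphi)+a\log a.\tag{8}$$
Substituting $\varphi=u\sqrt\gamma$ gives
$$\begin{aligned}\mathcal W(\varphi)+a\log|\Gamma|=\int\gamma\Big[&\tau(4|\nabla u|^2+Ru^2)-r\langle\nabla u^2,\nabla r\rangle\\&+\frac{r^2}{4\tau}(1+|\nabla r|^2)u^2-nu^2-u^2\log u^2\Big]dV.\end{aligned}\tag{9}$$

Let $k=u^2-1+H/2$, cut off in the same way as $h$. Near infinity, up to errors $O(r^{-2\beta})$,
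$$u^2\frac{dV}{dx}=1+k,\qquad |\nabla r|^2=1-\frac{h(x,x)}{r^2},$$
$$u^2\log u^2=k-\frac H2,\qquad r\langle\nabla u^2,\nabla r\rangle=x\cdot\partial\Big(k-\frac H2\Big).$$
Hence the integrand of (9) is
$$\tau\gamma\,e_u+\gamma\Big[A-k+O\big(r^{-2\beta}(1+r^2/\tau)\big)\Big]dx,$$
where
$$A=\tau S+\frac{x\cdot\partial H+H}2-\frac{h(x,x)}{4\tau}+\Big(\frac{r^2}{2\tau}-n\Big)(1+k)-x\cdot\partial k .$$

We take the $dx$-integrals over all of $\mathbb R^n/\Gamma$, reading $r$ as $|x|$. The discrepancy on the fixed compact part is $O(\tau^{-n/2})$, because the terms carrying a factor $\tau$ match exactly by the definition of $e_u$.

Since $\partial_i\gamma=-x_i\gamma/2\tau$, the term $\gamma A$ is a divergence:
$$\boxed{\ \gamma A=\partial_i\Big(\gamma\Big[\tau(\partial_jh_{ij}-\partial_iH)+\tfrac12h_{ij}x_j-(1+k)x_i\Big]\Big).\ }$$
It therefore integrates to zero. The error term integrates to $O(\tau^{-\beta})$ by scaling, as $2\beta<n$. Writing $b=\int\gamma k\,dx=O(\tau^{-\beta/2})$, we obtain
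$$\mathcal W(\varphi)+a\log|\Gamma|=\tau\int\gamma\,e_u-b+O(\tau^{-\beta}).$$
Likewise $a=1+b+O(\tau^{-\beta})$, so $a\log a=b+O(\tau^{-\beta})$. The two terms $b$ cancel in (8), leaving
$$a\big(\mu(g,\tau)+\log|\Gamma|\big)\le\tau\int\gamma\,e_u+O(\tau^{-\beta}).$$

Finally, since $n-2<2\beta<n$,
$$\Big|\tau\int\gamma\,e_u-\frac{|\Gamma|\,\tau}{(4\pi\tau)^{n/2}}E(u)\Big|\le C\tau^{1-\frac n2}\int_0^\infty\min\{1,s^2/\tau\}\,s^{n-3-2\beta}\,ds=C'\tau^{-\beta}.$$
Dividing by $a=1+O(\tau^{-\beta/2})$ adds an error $O(\tau^{1-n/2-\beta/2})$, which is $O(\tau^{-\beta})$ by (6). ∎

## 4. Spinors and the proof of Theorem 1

Let $D$ be the Dirac operator, and let $\|\cdot\|$ be the $L^2$ norm. If $R\ge0$, the Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$ gives
$$\|\nabla\xi\|\le\|D\xi\|\quad\text{for compactly supported Lipschitz spinors }\xi.\tag{10}$$

**Lemma 4.** *Let $(M,g)$ be spin and ALE, with $R\ge0$. Let $\psi_0$ be a locally Lipschitz spinor with $|\psi_0|=1$ near infinity and $\nabla\psi_0\in L^2$. Suppose that $\|\nabla\psi\|\le C\|D\psi\|$ for all $\psi\in\psi_0+C_c^\infty$. Then $M$ has a nonzero parallel spinor.*

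*Proof.* An $L^2$ spinor $\eta$ orthogonal to $D(C_c^\infty)$ is smooth and satisfies $D\eta=0$. Applying (10) to cutoffs of $\eta$ shows that $\eta$ is parallel. It is then zero, since $M$ has infinite volume. So $D(C_c^\infty)$ is dense in $L^2$.

Choose $\xi_j\in C_c^\infty$ with $\|D(\psi_0+\xi_j)\|\to0$. By hypothesis, $\|\nabla(\psi_0+\xi_j)\|\to0$. Hardy's inequality $\|\xi/r\|\le C\|\nabla\xi\|$ shows that $\xi_j/r$ converges in $L^2$, say to $\xi/r$. Then $\psi_0+\xi$ is parallel. It is nonzero because $\psi_0/r\notin L^2$. ∎

On a spin ALE manifold, take a unit spinor fixed by $\Gamma$ and regard it as constant in the orthonormal frame $(g^{-1/2})_{ij}\partial_j$ on the end. Extend it smoothly to a spinor $\psi_0$ on $M$. Then $\nabla\psi_0=O(r^{-\beta-1})$. Witten's pointwise computation ([Wi], [Bar, §6]) gives, for the outward unit normal $\nu$ of a large coordinate sphere,
$$4\,\mathrm{Re}\langle\nabla_\nu\psi_0+\nu\cdot D\psi_0,\psi_0\rangle=(\partial_jh_{ij}-\partial_iH)\frac{x_i}r+O(r^{-2\beta-1}).\tag{11}$$

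**Proposition 5.** *Let $(M,g)$ be spin ALE of order $\beta>\frac{n-2}2$, with $R\ge0$. If $E(u)\ge0$ for all admissible $u$, then $M$ has a nonzero parallel spinor.*

*Proof.* Let $\psi\in\psi_0+C_c^\infty$, and put $K=|\nabla\psi|^2-|\nabla|\psi||^2$. The function $|\psi|$ is Lipschitz and equals $1$ near infinity, so it is admissible. The integrated Lichnerowicz formula is
$$\int_{r\le\rho}\Big(|\nabla\psi|^2+\frac R4|\psi|^2-|D\psi|^2\Big)dV=\int_{r=\rho}\mathrm{Re}\langle\nabla_\nu\psi+\nu\cdot D\psi,\psi\rangle\,dA .$$
With (7) and (11), it gives
$$0\le E(|\psi|)=4\int_M\big(|D\psi|^2-K\big)\,dV.\tag{12}$$

At almost every point, choose an orthonormal frame with $\nabla|\psi|$ a multiple of $e_1$. Then $|\nabla|\psi||\le|\nabla_1\psi|$, so $\sum_{i\ge2}|\nabla_i\psi|^2\le K$. The identity
$$e_1\cdot\nabla_1\psi=D\psi-\sum_{i\ge2}e_i\cdot\nabla_i\psi$$
gives $|\nabla_1\psi|^2\le n(|D\psi|^2+K)$. Hence $|\nabla\psi|^2\le n|D\psi|^2+(n+1)K$. By (12), $\|\nabla\psi\|^2\le(2n+1)\|D\psi\|^2$, and Lemma 4 applies. ∎

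**Proof of Theorem 1.** Decrease $\beta$ so that (6) holds. For every admissible $u$ on $(M,g_0)$, Theorems 2 and 3 give
$$0\le E(u)+O(\tau^{\frac n2-1-\beta}).$$
Letting $\tau\to\infty$ gives $E(u)\ge0$. Since $R\ge0$, Proposition 5 yields a nonzero parallel spinor. So $g_0$ is Ricci-flat, and its holonomy lies in $SU(2)$ if $n=4$.

Finally, $R\ge0$ vanishes at $t=0$ and satisfies $(\partial_t-\Delta)R=2|\mathrm{Ric}|^2$. The strong maximum principle gives $R\equiv0$, and then $\mathrm{Ric}\equiv0$, for all $t\le0$. ∎

**Remark.** The remaining assertion of [LO, Theorem 1.7] also follows. Suppose $g$ is spin ALE of order $\beta>\frac{n-2}2$, with $R\ge0$ and no nonzero parallel spinor. The last condition holds if $R>0$ somewhere. Proposition 5 gives an admissible $u$ with $E(u)<0$, and integration by parts gives
$$E(u)-E(u_\infty)=\int\big(4|\nabla(u-u_\infty)|^2+R(u-u_\infty)^2\big)dV\ge0.$$
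Thus $\lambda_{\rm ALE}(g)<0$, and $\mu(g,\tau)<-\log|\Gamma|$ for large $\tau$.

## 5. Expanding solitons

The companion result [LO, Theorem 1.5] needs no entropy. The curvature decays so fast that Witten's boundary term vanishes. For gradient solitons, estimates like Steps 1 and 2 below are known; see [Si] and [Ch]. We prove what we need without assuming that the soliton is gradient.

**Theorem 6.** *Let $(M,g)$ be spin ALE of any order $\beta>0$, with $\mathrm{Ric}+\frac12g=\frac12\mathcal L_Xg$. Then $(M,g)$ is Euclidean space. In particular, up to adding a Killing field to $X$, the soliton is the Gaussian expander.*

*Proof.* Put $L=\Delta+X$, acting on functions. The curvature evolution equations, written on a soliton, give
$$LR+R=-2|\mathrm{Ric}|^2,\qquad L|\mathrm{Rm}|\ge-(1+C|\mathrm{Rm}|)|\mathrm{Rm}|,\tag{13}$$
the second wherever $\mathrm{Rm}\ne0$.

**Step 1: $|\mathrm{Rm}|=O(r^{-j})$ for every $j$.** Differentiating the soliton equation and commuting derivatives gives
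$$|\nabla^2X|\le C(|\mathrm{Rm}||X|+|\nabla\mathrm{Ric}|).$$
Let $B(\rho)=1+\max_{r\le\rho}|\nabla X|$. Far out, $|X|\le CrB(r)$, so $|\nabla^2X|\le Cr^{-1-\beta}B(r)$. By Gronwall's inequality $B$ is bounded, and $|X|=O(r)$. The soliton equation now gives $\partial_r\,g(X,\partial_r)=\frac12+O(r^{-\beta})$. Hence $X(r)=(\frac12+o(1))r$, and
$$Lr^{-j}=\big(-\tfrac j2+o(1)\big)r^{-j}.$$

Fix $j>2$. For some large $\rho$ and all $c,\varepsilon>0$, the function $q=cr^{-j}+\varepsilon r^{-2-\beta/2}$ satisfies
$$Lq<-(1+C|\mathrm{Rm}|)q\quad\text{on }\{r\ge\rho\}.$$
Choose $c$ so that $cr^{-j}\ge|\mathrm{Rm}|$ on $\{r=\rho\}$. The ratio $|\mathrm{Rm}|/q$ tends to $0$ at infinity, and by (13) it has no positive interior maximum. Thus $|\mathrm{Rm}|\le q$. Let $\varepsilon\to0$.

**Step 2: $R\ge0$.** Put $N=-R$. Then $LN+N\ge\frac2nN^2$ and $\operatorname{div}X=\frac n2-N$. So on $\{N>0\}$,
$$\operatorname{div}\big(\nabla N^{n/2}+N^{n/2}X\big)\ge\tfrac n2\big(\tfrac n2-1\big)N^{\frac n2-2}|\nabla N|^2 .$$
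Integrate over the compact set $\{N\ge\varepsilon\}$, for a regular value $\varepsilon>0$. By the divergence theorem, the left side integrates to at most
$$\varepsilon^{n/2}\int_{\{N\ge\varepsilon\}}\operatorname{div}X\,dV\le\tfrac n2\,\varepsilon^{n/2}\operatorname{vol}\{N\ge\varepsilon\}.$$
By Step 1 this tends to $0$ with $\varepsilon$. So $N_+$ is constant, and it is zero because it vanishes at infinity.

**Step 3: a parallel spinor.** Let $\psi_0$ be the spinor defined before (11). Define $\psi^\rho$ on the end by parallel transport of $\psi_0|_{\{r=\rho\}}$ inward along coordinate rays. On the cover of the end, a Euclidean rotation field $Y$ commutes with $\partial_r$. Hence
$$|\nabla_{\partial_r}\nabla_Y\psi^\rho|\le Cr|\mathrm{Rm}|.$$
Integrating inward from $r=\rho$ gives $|\nabla_Y\psi^\rho|\le C\rho^{-\beta}+C_jr^{-j}$ for every $j$. Rotation fields span the directions tangent to the spheres. So, as $\rho\to\infty$, a subsequence converges locally uniformly to a Lipschitz unit spinor $\psi_1$ with $\nabla\psi_1=O(r^{-j})$ for every $j$. Extend $\psi_1$ to $M$ by a cutoff.

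For $\psi\in\psi_1+C_c^\infty$, apply (10) to $\chi\psi$, where $\chi=\chi(r/\rho)$ is a cutoff, and expand the squares. The terms $|\nabla\chi|^2|\psi|^2$ on the two sides cancel, and the cross terms tend to $0$ as $\rho\to\infty$. Thus $\|\nabla\psi\|\le\|D\psi\|$, and Lemma 4 gives a nonzero parallel spinor.

It follows that $\mathrm{Ric}=0$ and $\mathcal L_Xg=g$. The field $X$ has linear growth, so it is complete. Its time $-1$ flow is a contracting homothety and therefore has a fixed point. So $(M,g)$ is isometric to arbitrarily large rescalings of itself about that point, and hence to $\mathbb R^n$. ∎
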